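\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Prob{{\mathbb P}}
\def\cov{\mathop{\mathrm{cov}}\nolimits}
\def\Id{{\mathrm{Id}}}
\def\KK{{\mathcal{K}}}
\def\bKK{{\bar{\mathcal{K}}}}
\def\SSS{{\mathcal{S}}}
\def\is#1#2{\left\langle #1 , #2 \right\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\title{A short proof that there is no return to convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wojtaszczyk showed that a uniform measure on a convex body which is generated from a class of log--concave measures by products, linear maps and weak limits is, up to an affine map, a product of limits of linear images of single members of the class. We give a short proof. It rests on one inequality for the probability that a small shift moves a random vector out of its support, and on dividing the terms of a sum in $\R^n$ into $n+1$ groups.
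\end{abstract}

\section{Introduction and notation}

Some useful properties of log--concave measures, such as the infimum convolution inequality studied in \cite{LW}, are preserved by products, linear maps and weak limits. It is then tempting to verify such a property for a few simple measures and to reach new convex bodies through these three operations. Answering a question of Paouris, Wojtaszczyk \cite{W} showed that this cannot succeed. If an isotropic uniform measure on a convex body is generated by a class $\KK$, then it is a product, and each factor can be approximated by images of single members of $\KK$. For example, the only bodies generated by one--dimensional measures are parallelotopes.

The proof in \cite{W} is the only one we know of. It shows that a sum of two independent log--concave vectors which both spread out in some direction has a density that is Lipschitz in that direction. The estimate is used before passing to the limit, so it has to be uniform. This requires symmetrization and bounds on isotropic densities and their hyperplane sections. One must then carry the Lipschitz property through the limit, prove a dichotomy for the spectra of the covariance matrices, and follow the eigenspaces in a Grassmannian.

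Our proof needs none of these steps. We pass to the limit first, after which a qualitative statement suffices: if a sum of two independent log--concave vectors is uniform on a convex body, then they have no direction in common. Indeed, a shift of size $t$ in a common direction moves each vector out of its support with probability $O(t)$. The sum can leave the body only if both events occur, which has probability $O(t^2)$, whereas a uniform vector leaves with probability of order $t$. To handle sums with many terms, we sort the terms by variance and deal them like cards into $n+1$ piles. In $\R^n$ one of the piles must vanish in the limit, and this forces every pile to reduce to its first card. Besides basic facts on weak convergence, we use only the closure properties of log--concave measures and Borell's tail bound.

One point in the statement needs care. The approximating measures have to be centred, which is left implicit in \cite{W}. If the members of $\KK$ are centred, or if translations are allowed, our Theorem \ref{main} gives exactly the conclusion stated there. For general $\KK$ the centring cannot be omitted, as we show in Section \ref{discussion}.

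\subsection{Definitions and notation}

All measures are Borel probability measures on finite--dimensional Euclidean spaces, and $|\cdot|$ is the Euclidean norm. A measure $\mu$ is {\em log--concave} if
$$\mu\big((1-t)A+tB\big)\geq \mu(A)^{1-t}\mu(B)^t$$
for all non--empty compact sets $A,B$ and all $t\in(0,1)$. We allow $\mu$ to live on a proper affine subspace, or even on a point. A measure is {\em centred} if its mean is $0$, and {\em isotropic} if in addition its covariance matrix is $\Id$. The same words apply to a random vector through its law, and $X_k\Rightarrow X$ denotes weak convergence of laws. A {\em convex body} is a compact convex set with non--empty interior.

For a class $\KK$ of log--concave measures, possibly of various dimensions, $\bKK$ is the smallest class which contains $\KK$ and is closed under products, images by arbitrary linear maps, and weak limits. If $W$ has law $\nu$ and $T$ is linear, we call the law of $T(W-\E W)$ a {\em centred linear image} of $\nu$.

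For a random vector $X$ with finite second moment, $H(X)$ is the linear subspace parallel to the affine hull of the support of $X$. Its orthogonal complement consists of those $\theta$ for which $\is{X}{\theta}$ has variance zero. Hence $H(X)$ is the range of $\cov X$, and $H(X+X')=H(X)+H(X')$ for independent $X,X'$.

\subsection{Acknowledgements}

The theorem is due to Wojtaszczyk, and so is the general plan of reducing to sums of independent vectors, grouping the terms, and using the fact that convolution smooths. Proposition \ref{sums} is the easy part of \cite[Proposition 2.11]{W}, and we repeat its proof for completeness. The ingredients of Lemma \ref{escape} have classical counterparts. Inequality (\ref{product}) is a version of the elementary estimate for the tail of a sum at the endpoint of its support, (\ref{upper}) is the familiar log--concavity of the measure of translates of a convex set, and (\ref{lower}) is a crude form of Matheron's formula for the derivative of the covariogram \cite{M}. The comparison (\ref{piles}) is the folklore estimate for round--robin allocation.

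\section{At most $n$ summands survive}

Our goal is Theorem \ref{main}. We first treat a sum of two vectors, and then show that when sums of independent centred log--concave vectors converge to a uniform measure on a convex body in $\R^n$, only their $n$ largest terms matter.

\subsection{Log--concave preliminaries}

We use two standard facts. For the first, see \cite{B74,B75} or \cite[Chapter 2]{DJ}; the assertion about weak limits is \cite[Theorem 2.2]{B74}.

\begin{fact}\label{closed}
Affine images, products and weak limits of log--concave measures are log--concave. In particular, so are finite sums of independent log--concave vectors.
\end{fact}

\begin{fact}\label{moments}
Log--concave vectors have finite second moments. If $X_k$ are log--concave and $X_k\Rightarrow X$, then $\E X_k\to\E X$ and $\cov X_k\to\cov X$.
\end{fact}

\begin{proof}
By Borell's lemma \cite[Lemma 3.1]{B74}, a log--concave vector $W$ with $\Prob(|W|\leq r)\geq 2/3$, where $r>0$, satisfies $\Prob(|W|>sr)\leq 2^{-s/2}$ for all $s\geq1$. By tightness one $r$ works for all $X_k$, so the variables $|X_k|^2$ are uniformly integrable.
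\end{proof}

Note also that the support of a log--concave measure is convex, as one sees by applying the definition to small balls around two of its points.

\subsection{The escape probability}

\begin{lem}\label{escape}
Let $X$ and $X'$ be independent log--concave vectors in $\R^n$ whose sum is uniform on a convex body $K$. Then $H(X)\cap H(X')=\{0\}$.
\end{lem}

\begin{proof}
Let $A$ and $A'$ be the supports of $X$ and $X'$. By independence $A+A'\subset K$, so both are compact convex sets. Suppose $0\neq v\in H(X)\cap H(X')$. After shortening $v$ we may assume that $|v|\leq D:=\mathrm{diam}\,K$ and
$$p:=\Prob(X+v\in A)>0,\qquad p':=\Prob(X'+v\in A')>0.$$
Indeed, a small neighbourhood in $A$ of a relative interior point has positive probability and stays in $A$ under short shifts from $H(X)$, and the same holds for $A'$.

Let $0<t<1$. If $X+tv\in A$ or $X'+tv\in A'$, then almost surely $X+X'+tv\in A+A'\subset K$. By independence,
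\begin{equation}\label{product}
\Prob(X+X'+tv\notin K)\leq \Prob(X+tv\notin A)\,\Prob(X'+tv\notin A').
\end{equation}
As $A$ is convex, $A-tv=(1-t)A+t(A-v)$. Log--concavity thus gives $\Prob(X+tv\in A)\geq 1^{1-t}p^t$, and so
\begin{equation}\label{upper}
\Prob(X+tv\notin A)\leq 1-p^t\leq t\log(1/p).
\end{equation}
The same bound, with $p'$ in place of $p$, holds for $X'$.

On the other hand, consider a chord of $K$ parallel to $v$, of length $\ell\leq D$. The part of it which the shift by $tv$ moves out of $K$ has length $\min(\ell,t|v|)\geq \ell\, t|v|/D$. Since $X+X'$ is uniform on $K$, Fubini's theorem gives
\begin{equation}\label{lower}
\Prob(X+X'+tv\notin K)\geq t|v|/D.
\end{equation}
Altogether $t|v|/D\leq t^2\log(1/p)\log(1/p')$, which is false for small $t$.
\end{proof}

\subsection{Closed classes}

\begin{prop}\label{sums}
Every measure in $\bKK$ is a weak limit of laws of finite sums $\sum_i T_iW_i$, where the $T_i$ are linear maps and the $W_i$ are independent vectors with laws in $\KK$.
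\end{prop}

\begin{proof}
The class $\SSS$ of laws of such sums contains $\KK$ and is closed under linear maps. It is closed under products because $(X,X')=(X,0)+(0,X')$. Both operations are weakly continuous, so the class of weak limits of sequences from $\SSS$ is closed under them too. This class is also closed under weak limits, since weak convergence is metrizable. Hence it contains $\bKK$.
\end{proof}

The next statement corresponds to \cite[Theorem 2.14]{W}.

\begin{thm}\label{array}
For each $k$, let $Y_k=\sum_i X_{k,i}$ be a finite sum of independent centred log--concave vectors in $\R^n$. Number the terms so that $\sigma_{k,i}:=\E|X_{k,i}|^2$ is non--increasing in $i$, and put $X_{k,i}=0$ beyond the last term. Suppose $Y_k\Rightarrow Y$, where $Y$ is isotropic and uniform on a convex body.

Then, along a subsequence, $X_{k,j}\Rightarrow Z_j$ for $j=1,\ldots,n$, where the $Z_j$ are independent and $Z_1+\dots+Z_n$ has the law of $Y$. Moreover, $Z_j$ takes values in $H_j:=H(Z_j)$, and $\R^n$ is the orthogonal direct sum of $H_1,\ldots,H_n$ (some of which may be $\{0\}$).
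\end{thm}

\begin{proof}
Deal the terms into $n+1$ piles:
$$S_{k,j}=\sum_{l\geq0}X_{k,\,j+l(n+1)},\qquad j=1,\ldots,n+1.$$
For $l\geq 0$ we have $\sigma_{k,\,j+(l+1)(n+1)}\leq\sigma_{k,\,(l+1)(n+1)}\leq\sigma_{k,\,j+l(n+1)}$. Summing over $l$ gives, for every $j$,
\begin{equation}\label{piles}
\E|S_{k,j}-X_{k,j}|^2\leq \E|S_{k,n+1}|^2\leq \E|S_{k,j}|^2.
\end{equation}

By Facts \ref{closed} and \ref{moments}, $\E|S_{k,j}|^2\leq\E|Y_k|^2\to n$, so the piles are tight. Pass to a subsequence along which $S_{k,j}\Rightarrow Z_j$ for $j=1,\ldots,n+1$, and take the $Z_j$ independent. By the same facts they are log--concave and centred, so $Z_j$ takes values in $H_j:=H(Z_j)$. The piles are independent, so $Z_1+\dots+Z_{n+1}$ has the law of $Y$.

Lemma \ref{escape}, applied to $Z_j$ and $\sum_{i\neq j}Z_i$, gives $H_j\cap\sum_{i\neq j}H_i=\{0\}$ for each $j$. Thus the $n+1$ subspaces $H_j$ of $\R^n$ form a direct sum, and one of them, say $H_{j_0}$, must be $\{0\}$. By Fact \ref{moments}, $\E|S_{k,j_0}|^2\to0$. The second inequality in (\ref{piles}) now shows that $\E|S_{k,n+1}|^2\to0$, so $Z_{n+1}=0$. The first then shows that $X_{k,j}\Rightarrow Z_j$ for every $j$.

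Finally, $\sum_j\cov Z_j=\Id$, so every $x\in\R^n$ is the sum of the vectors $(\cov Z_j)x\in H_j$. Hence the direct sum of the $H_j$ is $\R^n$, and $\cov Z_j$ is the projection onto $H_j$ along the other summands. This projection is symmetric, so the summands are orthogonal.
\end{proof}

We can now prove the main theorem, \cite[Theorem 2.15]{W}. There is no need to assume that $\KK$ is closed under linear maps.

\begin{thm}\label{main}
Let $\KK$ be any class of log--concave measures, and let $\mu\in\bKK$ be isotropic and uniform on a convex body in $\R^n$. Then there is an orthogonal decomposition $\R^n=H_1\oplus\dots\oplus H_m$ for which
$$\mu=\mu_1\otimes\dots\otimes\mu_m,$$
where each $\mu_j$ is a measure on $H_j$ and a weak limit of centred linear images of measures in $\KK$. In particular, if the members of $\KK$ are centred, or if $\KK$ is closed under translations, each $\mu_j$ is a weak limit of linear images of measures in $\KK$.
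\end{thm}

\begin{proof}
By Proposition \ref{sums}, $\mu$ is the weak limit of the laws of sums $\sum_iT_{k,i}W_{k,i}$. By Facts \ref{closed} and \ref{moments} the means of these sums tend to $0$. So the limit is unchanged if we replace the terms by
$$X_{k,i}=T_{k,i}(W_{k,i}-\E W_{k,i}).$$
Apply Theorem \ref{array}, discard the spaces $H_j$ equal to $\{0\}$, and let $\mu_j$ be the law of $Z_j$. The $Z_j$ are independent and lie in orthogonal subspaces, so $\mu$ is the product of the $\mu_j$. If $P_j:\R^n\to H_j$ is the orthogonal projection, then $P_jX_{k,j}\Rightarrow Z_j$, and the law of $P_jX_{k,j}$ is a centred linear image of a measure in $\KK$.
\end{proof}

\subsection{Applications and discussion}\label{discussion}

The principal application in \cite{W} follows at once.

\begin{cor}
Let $\KK$ be the class of log--concave measures on $\R$. If the uniform measure on a convex body $K$ belongs to $\bKK$, then $K$ is a parallelotope.
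\end{cor}

\begin{proof}
Since $\KK$ contains the point masses, $\bKK$ is closed under affine maps, and we may assume that the measure is isotropic. A centred linear image of a member of $\KK$ has a covariance matrix of rank at most one. By Fact \ref{moments} the same holds for each factor $\mu_j$ in Theorem \ref{main}. So $K$, being the product of the supports of the $\mu_j$, is a product of segments.
\end{proof}

To see that the centring in Theorem \ref{main} is necessary, let $U_0,U_1,\ldots$ be independent and uniform on $[0,1]$. Let $\KK$ consist of the laws of $U_0x$ for all vectors $x$; this class is closed under linear maps. By the law of large numbers, the laws of
$$2\sqrt3\,\Big(U_0-\frac{U_1+\dots+U_N}{N}\Big)$$
converge to the uniform measure on $[-\sqrt3,\sqrt3]$, which is therefore an isotropic member of $\bKK$. But each member of $\KK$ on the line is concentrated on $[0,\infty)$ or on $(-\infty,0]$, and so is each weak limit of such measures.

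Finally, the shape of the density entered the argument only through (\ref{lower}). The same proof therefore gives Theorem \ref{main} for every isotropic $\mu\in\bKK$ with compact support $K$ such that
$$\limsup_{t\to0^+}\ t^{-2}\,\mu\{x:x+tv\notin K\}=\infty\qquad\text{for all }v\neq0.$$
This covers, for instance, all densities bounded away from zero on $K$. The exponent is sharp. For the isotropic symmetric triangular law on the line, the measure above is of order $t^2$. This law is generated by centred uniform measures on segments, but it is not a weak limit of them.

\end{document}
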